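\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Exact geometric bounds on the superfluidity of a nonreciprocal flat band}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the attractive Hubbard model projected onto an isolated flat band with uniform pairing and nonreciprocal hopping, without a mean-field approximation. The ground state is shown to be nondegenerate, with real energy. We prove that, at every filling and in the thermodynamic limit, the superfluid weight averaged over nonreciprocities between $0$ and $h$ exceeds the quantum-metric formula by at least the factor $(\sinh\xi/\xi)^2$, where $\xi$ measures the nonreciprocity in the minimal quantum metric. An upper bound, uniform in the system size, shows that the excess is at most of order $h^2\ln(1/h)$ in two dimensions and exactly of order $h^2$ in three. A fixed real twist, in contrast, costs no energy per unit cell. The results apply to the staggered non-Hermitian Lieb lattice up to the appearance of exceptional points.
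\end{abstract}

\maketitle

\section{Introduction}

In a flat band a single fermion cannot move, but a pair can, and the superfluid weight is set by the geometry of the Bloch states. Mean-field theory relates the weight to the quantum metric \cite{Peotta2015,Julku2016}, minimized over the orbital positions \cite{Huhtinen2022}. Under the uniform pairing condition the projected Hubbard model has exact BCS ground states \cite{Tovmasyan2016} and an exact pair mass \cite{HA2022}. Gao, Han and Khalaf conjectured that the mean-field weight is then exact \cite{Gao2025}, and this was recently proved in Refs.~\cite{HKH2026,Wu2026}. Both proofs concern Hermitian models, and both send the twist to zero before the system size goes to infinity.

Less is known for non-Hermitian superfluids. He, Ding and Zhu \cite{He2021} applied non-Hermitian BCS theory \cite{Yamamoto2019} to a Lieb lattice with nonreciprocal hopping. They expressed the flat-band superfluid weight through a biorthogonal quantum metric, and found numerically that nonreciprocity raises the weight at weak coupling, through its conventional part. A later BCS treatment of the cubic lattice found no effect of asymmetric hopping on the superfluid \cite{Takemori2024}. Non-Hermitian geometric bounds, and links between imaginary gauge fields and the metric, are discussed in Refs.~\cite{Matraszek2025,Streda2026}. We know of no many-body result on the superfluid weight of a nonreciprocal flat band. The exact BCS states are lost in this case, and so is the variational principle.

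In this work we bound the exact superfluid weight from both sides, at fixed nonreciprocity and with the thermodynamic limit taken first. The quantum-metric formula turns out to be a strict lower bound on the weight averaged over nonreciprocity, and it is saturated as the nonreciprocity vanishes. Nonreciprocity therefore enhances superfluidity within the flat band itself, at every filling, although the integrated biorthogonal metric does not change. The enhancement is controlled by the nonorthogonality of left and right Bloch states. These results are not a continuation of those in Refs.~\cite{HKH2026,Wu2026}: we also show that their counterpart for a real twist is false.

The paper is arranged as follows. Section~\ref{sec_model} defines the model. Section~\ref{sec_geo} proves an inequality for the band geometry at complex momentum. Section~\ref{sec_many} treats the many-body problem as a completely positive map. Section~\ref{sec_sw} gives the bounds on the superfluid weight, and Sec.~\ref{sec_conc} discusses their scope. The appendices prove the upper bound.

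\section{Model Hamiltonian}\label{sec_model}

We take a torus of $V=L^d$ unit cells of unit volume, with sites $x$ at positions $\br_x$. Spin-up fermions have a Hermitian Bloch Hamiltonian with $n_f$ degenerate, isolated flat bands, and spin-down fermions have its time reverse. The flat-band projector is $P(\bk)$, with real-space kernel $P_{xy}$. We drop the orbitals on which $P$ vanishes, leaving $n_o$ per cell.

A complex vector potential $\boldsymbol\theta=\bq+i\bh$ multiplies the amplitude for hopping from $y$ to $x$ by $e^{-i\boldsymbol\theta\cdot(\br_x-\br_y)}$, for both spins. Here $\bq$ is the usual twist and $\bh$, of length $h$, is the nonreciprocity \cite{Hatano1996}. The projectors become $P_\uparrow=P(\bk+\boldsymbol\theta)$ and $P_\downarrow=P(-\bk-\boldsymbol\theta)^T$. At $\bq=0$ we write $P_\uparrow=P_\bh$. Then $P_\bh^\dagger=P_{-\bh}$, and $P_\downarrow$ is the complex conjugate of $P_\bh$ in real space. We assume:
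\begin{enumerate}
\item[(i)] $P$ is holomorphic near $\bk+is\bh$ for all real $\bk$ and $|s|\le1$.
\item[(ii)] Pairing is uniform: $P_{xx}=\epsilon\equiv n_f/n_o$, on the infinite lattice and on the tori considered.
\item[(iii)] The bonds with $P_{xy}\ne0$ connect the infinite lattice.
\end{enumerate}
By (i), the kernel of $P_\bh$ decays exponentially. On the torus it equals $e^{\bh\cdot(\br_x-\br_y)}P_{xy}$ up to terms exponentially small in $L$.

The projected Hamiltonian is
\begin{equation}
\mathcal H(\boldsymbol\theta)=-U\sum_x\bar n_{x\uparrow}\bar n_{x\downarrow},\label{eq_H}
\end{equation}
where $\bar n_{x\sigma}$ is the second quantization of $P_\sigma|x\rangle\langle x|P_\sigma$. There are $N$ fermions of each spin in $N_s=n_fV$ states, and $N/N_s\to\nu\in(0,1)$. Equation~(\ref{eq_H}) is the usual model for an interaction much weaker than the band gap \cite{Tovmasyan2016,HKH2026}. We set $U=1$. Two-body loss makes $U$ complex \cite{He2021}, which multiplies every eigenvalue by $U$ and leaves the eigenvectors unchanged.

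As an example, take the Lieb lattice of Ref.~\cite{He2021}, with amplitudes $t\pm\delta$. We stagger it as in Ref.~\cite{Julku2016}, multiplying bonds inside a cell by $1+\eta$ and bonds between cells by $1-\eta$, with $0<\eta<1$. Write $t\pm\delta=\tilde te^{\pm h_0/2}$. This is a Hermitian lattice with hopping $\tilde t(1\pm\eta)$ in the field
\begin{equation}
\bh=(h_0,-h_0),\qquad h_0=2\operatorname{artanh}(\delta/t).
\end{equation}
The flat band lies at zero energy, and the other two bands obey
\begin{equation}
\begin{split}
\frac{E_\pm^2}{4\tilde t^2}=1+\eta^2+\frac{1-\eta^2}{2}\big[&\cos(k_x+ih_0)\\&+\cos(k_y-ih_0)\big].
\end{split}
\end{equation}
The real part is positive for $|\delta|<\eta t$, which gives (i).

With $a_j=(1+\eta)e^{ik_j/2}+(1-\eta)e^{-ik_j/2}$ we have $P_{22}=0$ and $P_{11}=1-P_{33}=|a_y|^2/(|a_x|^2+|a_y|^2)$. Exchanging $k_x$ and $k_y$ gives (ii) with $\epsilon=1/2$. Since $P_{11}$ is strictly monotone in $\cos k_x$ and in $\cos k_y$, its nearest-cell Fourier coefficients are nonzero. Together with $P_{13}\ne0$, this gives (iii). The filled lower band has equal density on sublattices 1 and 3, so it adds only a constant Hartree shift.

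\section{Flat band geometry at complex momentum}\label{sec_geo}

Let $\int_\bk$ denote the Brillouin-zone average. The integrated quantum metric is
\begin{equation}
\begin{split}
\mathcal M_{ij}&=\frac12\int_\bk\operatorname{tr}\partial_iP\,\partial_jP\\
&=\frac12\sum_{x\in\text{cell}}\sum_y|P_{xy}|^2(\br_x-\br_y)_i(\br_x-\br_y)_j .
\end{split}\label{eq_metric}
\end{equation}
At $\bk+i\bh$ the first integrand is the biorthogonal tensor of Ref.~\cite{He2021}. It is holomorphic and periodic, so its average does not depend on $\bh$.

The metric depends on the orbital positions, whereas the spectrum of $\mathcal H$ does not. Positions that satisfy $\sum_y|P_{xy}|^2(\br_x-\br_y)=0$ minimize Eq.~(\ref{eq_metric}) in all directions at once. We call the minimum $g$ \cite{Huhtinen2022}. It is positive definite by (iii). We define
\begin{equation}
\xi=2\sqrt{\bh\cdot g\cdot\bh/n_f}.
\end{equation}

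The quantity that does depend on $\bh$ is the trace norm of the projector,
\begin{equation}
\mathcal K(\bh)=\inf_\tau\int_\bk\big\|e^{\tau}P(\bk+i\bh)e^{-\tau}\big\|_1,
\end{equation}
where $\tau$ runs over real diagonal matrices in orbital space. For one band the integrand is the square root of the Petermann factor, which measures how far the left and right Bloch states are from parallel.

\begin{lemma}\label{lem_geo}
$\mathcal K(\bh)\ge n_f\cosh\xi$.
\end{lemma}

\emph{Proof.} Up to a unitary, conjugation by $e^\tau$ amounts to moving orbital $\alpha$ by $\tau_\alpha\bh/h^2$. Since $\mathcal M\ge g$ for all positions, it suffices to treat $\tau=0$ with $\mathcal M$ in place of $g$.

An idempotent matrix is unitarily equivalent to a direct sum of blocks $0$, $1$ and $\left(\begin{smallmatrix}1&\sinh\beta\\0&0\end{smallmatrix}\right)$. Hence $P(\bk+z\bh)$ has nonzero singular values $\cosh\beta_j$, with $\beta_1\ge\dots\ge\beta_{n_f}\ge0$, and the $n_f$ largest singular values of $2P-1$ are $e^{\beta_j}$. Thus
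\begin{equation}
\beta_1+\dots+\beta_m=\ln\big\|\Lambda^m\big(2P(\bk+z\bh)-1\big)\big\|
\end{equation}
is the logarithm of the norm of a holomorphic matrix, and is subharmonic in $z$.

The continuous function $F(z)=(\int_\bk\sum_j\beta_j^2)^{1/2}$ is the supremum of $\int_\bk\sum_jc_j\beta_j$ over weights $c_1(\bk)\ge\dots\ge c_{n_f}(\bk)\ge0$ with $\int_\bk\sum_jc_j^2=1$. Each such integral is subharmonic, and so is $F$. By periodicity in $\bk$, $F$ depends only on $y=\operatorname{Im}z$. It is therefore convex in $y$.

From $\sum_j\sinh^2\beta_j=\frac12\|P-P^\dagger\|_2^2$ we find $F(0)=0$ and the slope $2\sqrt{\bh\cdot\mathcal M\cdot\bh}$ at $y=0^+$. Convexity gives $F(i)\ge2\sqrt{\bh\cdot\mathcal M\cdot\bh}$. Finally $\cosh\sqrt s$ is convex in $s$, so Jensen's inequality gives
\begin{equation*}
\int_\bk\sum_j\cosh\beta_j\ge n_f\cosh\big(F(i)/\sqrt{n_f}\big).\tag*{$\square$}
\end{equation*}

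The inequality is sharp. For the Creutz ladder, $P=\frac12(1+\sigma_x\cos k+\sigma_z\sin k)$, one has $g=1/4$ and $\mathcal K=\cosh h$. The subharmonic function used in the proof is familiar from the theory of Grauert tubes \cite{Guillemin1991}.

\section{Many-body description}\label{sec_many}

Set $\bq=0$, and write $\hat a$ for the second quantization of a one-body operator $a$. On the range of $P_\bh$ define
\begin{equation}
a_x=|v_x\rangle\langle w_x|,\quad|v_x\rangle=P_\bh|x\rangle,\quad\langle w_x|=\langle x|P_\bh .
\end{equation}
Then $\sum_xa_x=1$, and $p_{xy}\equiv\langle w_x|v_y\rangle$ is the kernel of $P_\bh$. Following Lieb \cite{Lieb1989}, we use complex conjugate bases for the two spins and regard the wave function as a matrix $W$ on the $N$-fermion space of one spin. Then $-\mathcal H$ acts as the completely positive map
\begin{equation}
T(W)=\sum_x\hat a_xW\hat a_x^\dagger .
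\end{equation}
Let $r$ be its spectral radius. A similarity transformation $a_x\to Sa_xS^{-1}$ does not change $r$.

\begin{lemma}\label{lem_pf}
For large $L$, $-r$ is an algebraically simple eigenvalue of $\mathcal H(i\bh)$, and all other eigenvalues have larger real part. At $\bh=0$, $r=\epsilon N$.
\end{lemma}

\emph{Proof.} The operators $E_{xy}=|v_x\rangle\langle w_y|$ satisfy
\begin{align}
[a_x,a_y]&=p_{xy}E_{xy}-p_{yx}E_{yx},\label{eq_c1}\\
[a_x,[a_x,a_y]]&=p_{xx}(p_{xy}E_{xy}+p_{yx}E_{yx})\nonumber\\&\quad-2p_{xy}p_{yx}a_x,\label{eq_c2}\\
[E_{xy},E_{yz}]&=p_{yy}E_{xz}-p_{zx}a_y .\label{eq_c3}
\end{align}
By (iii), the Lie algebra generated by the $a_x$ contains every $E_{xy}$, so it is $\mathfrak{gl}(N_s)$. This algebra acts irreducibly on the $N$-fermion space, so the $\hat a_x$ have no common invariant subspace.

For such a map, the Perron--Frobenius theorem of Evans and H\o egh-Krohn \cite{Evans1978} states that $r$ is an eigenvalue with unique, positive definite left and right eigenvectors. Their overlap is positive, so $r$ is algebraically simple. Every other eigenvalue has modulus at most $r$, and hence real part below $r$. At $\bh=0$, $T(1)=\sum_x\hat a_x^2=\epsilon N$. A positive definite eigenvector must belong to $r$. \qed

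The solution $W=1$ at $\bh=0$ is the BCS state of Ref.~\cite{Tovmasyan2016}. For $\bh\neq0$ the ground state is not known. The next lemma replaces the variational principle. Its proof combines the balancing argument of Kempf and Ness \cite{Kempf1979} with a bound of Donsker--Varadhan type \cite{DV1975}.

\begin{lemma}\label{lem_low}
For every $\bh$ allowed by (i),
\begin{equation}
\liminf_{L\to\infty}\frac{r-\epsilon N}{V}\ge\nu(1-\nu)\frac{\mathcal K(\bh)^2-n_f^2}{n_o}.
\end{equation}
\end{lemma}

\emph{Proof.} Minimize $\sum_x\|Sa_xS^{-1}\|_2^2$ over translation-invariant invertible $S$, and let $(b_x)$ be a limit point of a minimizing sequence. By continuity, the $b_x$ give the same $r$, and $\Tr b_x=p_{xx}$. The operator $X=\sum_x[b_x,b_x^\dagger]$ is translation invariant. The derivative of $\sum_x\|e^{sX}b_xe^{-sX}\|_2^2$ at $s=0$ is $2\Tr X^2$, so minimality forces $X=0$. Hence $\sum_x[\hat b_x,\hat b_x^\dagger]=0$ as well.

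Build $T$ from the $\hat b_x$, and take $z>r$. The matrix $W=\sum_{n\ge0}z^{-n-1}T^n(1)$ is positive definite and obeys $T(W)\le zW$. Work in its eigenbasis, with eigenvalues $W_i$, and put $C_{ij}=\sum_x|(\hat b_x)_{ij}|^2$. The $i$th row sum of $C$ equals its $i$th column sum. Therefore
\begin{equation}
\begin{split}
z\binom{N_s}{N}&\ge\sum_{ij}C_{ij}\frac{W_j}{W_i}\\&\ge\sum_{ij}C_{ij}\Big(1+\ln\frac{W_j}{W_i}\Big)=\sum_x\Tr\hat b_x^\dagger\hat b_x .
\end{split}
\end{equation}
Letting $z\to r$ and evaluating the trace gives
\begin{equation}
\begin{split}
r\ge{}&\frac{N(N_s-N)}{N_s(N_s-1)}\sum_x\|b_x\|_2^2\\&+\frac{N(N-1)}{N_s(N_s-1)}\sum_x|p_{xx}|^2 .
\end{split}\label{eq_finite}
\end{equation}

It remains to bound the first sum. For translation-invariant $S$, let $\mu_\alpha=\|Sv_x\|\,\|S^{-\dagger}w_x\|$, where $x$ belongs to orbital $\alpha$. Then
\begin{equation}
\sum_x\|Sa_xS^{-1}\|_2^2=V\sum_\alpha\mu_\alpha^2\ge\frac V{n_o}\Big(\sum_\alpha\mu_\alpha\Big)^2 .
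\end{equation}
Choose $\tau_\alpha$ so that $e^{-\tau_\alpha}Sv_x$ and $e^{\tau_\alpha}S^{-\dagger}w_x$ have equal norms. The entries of $e^\tau P_\bh e^{-\tau}$ are the inner products of these two families. This matrix is thus a product of two matrices of squared Hilbert--Schmidt norm $V\sum_\alpha\mu_\alpha$, and
\begin{equation}
\sum_\alpha\mu_\alpha\ge\frac1V\sum_\bk\|e^\tau P(\bk+i\bh)e^{-\tau}\|_1 .
\end{equation}
By (iii), the right side is bounded only if the differences $\tau_\alpha-\tau_\beta$ stay in a compact set, where the Riemann sum converges uniformly. Its infimum over $\tau$ therefore tends to $\mathcal K(\bh)$. Inserting this and $p_{xx}\to\epsilon$ in Eq.~(\ref{eq_finite}) proves the lemma. \qed

\section{Superfluid weight}\label{sec_sw}

By Lemma~\ref{lem_pf}, the ground-state energy extends to a function $E(\boldsymbol\theta)$ that is holomorphic near the segment from $0$ to $i\bh$. Fix the unit vector $\mathbf u=\bh/h$. As in Ref.~\cite{He2021}, the superfluid weight is the curvature of the energy in the real twist. At nonreciprocity $y\mathbf u$, its component along $\mathbf u$ is
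\begin{equation}
D(y)=\frac1V\partial_q^2E\big((q+iy)\mathbf u\big)\Big|_{q=0}=-\frac1V\partial_y^2E(iy\mathbf u).
\end{equation}
References~\cite{HKH2026,Wu2026} show that $D(0)$ tends to
\begin{equation}
D_0=8\epsilon\,\nu(1-\nu)\,\mathbf u\cdot g\cdot\mathbf u .
\end{equation}
We do not use that result below.

Near the origin $E$ is real on both the real and the imaginary axis, so its gradient vanishes there. Taylor's formula then gives the mean superfluid weight
\begin{equation}
\bar D(h)\equiv2\int_0^1(1-s)D(sh)\,ds=\frac{2[E(0)-E(i\bh)]}{Vh^2}.\label{eq_Dbar}
\end{equation}
Let $\gamma_d(s)$ equal $1/s$ for $d=1$, $\ln(2/s)$ for $d=2$, and $1$ for $d\ge3$.

\begin{theorem}\label{thm}
Assume (i)--(iii), and fix any filling $\nu\in(0,1)$.

(a) For every $\bh\ne0$ allowed by (i),
\begin{equation}
\liminf_{L\to\infty}\bar D(h)\ge D_0\Big(\frac{\sinh\xi}{\xi}\Big)^2>D_0 .\label{eq_a}
\end{equation}

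(b) There are constants $h_*,C>0$, depending only on $P$, such that for $0<h<h_*$,
\begin{equation}
\limsup_{L\to\infty}\bar D(h)\le D_0+Ch^2\gamma_d(h).\label{eq_b}
\end{equation}
\end{theorem}

\emph{Proof.} We have $E(0)-E(i\bh)=r-\epsilon N$. Lemmas~\ref{lem_geo} and \ref{lem_low} give
\begin{equation}
\liminf_{L\to\infty}\frac{r-\epsilon N}V\ge\epsilon n_f\,\nu(1-\nu)\sinh^2\xi .
\end{equation}
Since $n_f\xi^2=4\bh\cdot g\cdot\bh$, this is part (a). Part (b) is proved in the appendices. \qed

Part (a) needs no smallness of $\bh$. For the staggered Lieb lattice it holds throughout $0<|\delta|<\eta t$. There $g$ depends only on $\eta$, so a formula built from the integrated metric alone would miss the dependence on $\delta$. For a two-dimensional band with Chern number $\mathcal C$ per spin and isotropic $g$, the inequality $\operatorname{tr}g\ge|\mathcal C|/2\pi$ \cite{Peotta2015} gives $\xi\ge h\sqrt{|\mathcal C|/\pi n_f}$. The enhancement then has a topological lower bound.

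Together, (a) and (b) show that the excess $\bar D-D_0$ is exactly of order $h^2$ for $d\ge3$. For $d=2$ they fix it up to a logarithm. The average can also be localized. Taking a second difference of $E$ shows that the triangular average of $D$ over $[(1-w)h,(1+w)h]$, with $0<w\le1$, equals $D_0+O(h^2\gamma_d(h)/w^2)$ for small $h$.

The order of limits in Theorem~\ref{thm} matters, as the Hermitian case shows.

\begin{proposition}\label{prop}
For every fixed real $\bq$, the lowest eigenvalue of $\mathcal H(\bq)$ is $-\epsilon N+o(V)$.
\end{proposition}

\emph{Proof.} The commuting Hermitian operators $\bar n_{x\uparrow}$ and $\bar n_{x\downarrow}$ obey
\begin{equation*}
2\bar n_{x\uparrow}\bar n_{x\downarrow}\le\bar n_{x\uparrow}^2+\bar n_{x\downarrow}^2,\qquad\bar n_{x\sigma}^2=(\epsilon+o(1))\bar n_{x\sigma}.
\end{equation*}
This gives the lower bound.

For the upper bound, let $\chi$ be the indicator of a slab of $\nu V+o(V)$ cells, and put $Z=P_\sigma\chi P_\sigma$. Then $0\le Z\le1$ and $\Tr Z=N+o(V)$. Exponential decay of $P_\sigma$ gives $\Tr(Z-Z^2)=o(V)$ and $\sum_x|Z_{xx}-\epsilon\chi_x|=o(V)$. The projector $\Pi$ on the top $N$ eigenvectors of $Z$ thus obeys $\|\Pi-Z\|_1=o(V)$. Fill these states for each spin. The energy of this product state is $-\epsilon^2\sum_x\chi_x+o(V)=-\epsilon N+o(V)$. \qed

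The Hermitian superfluid thus avoids any fixed twist by separating into full and empty regions. Its stiffness $D_0$ describes only twists that vanish with the system size. Nonreciprocity has the opposite effect. By Theorem~\ref{thm}, the energy per cell is
\begin{equation}
-\epsilon n_f\nu-4\epsilon\,\nu(1-\nu)\,\bh\cdot g\cdot\bh+O\big(h^4\gamma_d(h)\big).
\end{equation}
Separation into two finite fractions whose fillings differ by much more than $h\sqrt{\gamma_d(h)}$ now costs an extensive energy. On that scale the inverse compressibility, taken with respect to the density $2n_f\nu$, is $2\epsilon\,\bh\cdot g\cdot\bh/n_f^2$. It vanishes in the Hermitian model.

\section{Discussion and conclusion}\label{sec_conc}

The Creutz ladder offers a check. On matrices $W$ that are diagonal in the Wannier occupations, $T-\epsilon N$ is the generator of the symmetric exclusion process, with rate $1/8$ and counting field $2h$ for the current. The Bethe ansatz for that process \cite{Appert2008} gives
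\begin{equation*}
(r-\epsilon N)/V=\tfrac12\nu(1-\nu)h^2+c(\nu)h^3+\cdots,\qquad c(\nu)>0 .
\end{equation*}
This agrees with $D_0$ and indicates that the exponent in Eq.~(\ref{eq_b}) is optimal for $d=1$. In this language, Eq.~(\ref{eq_a}) is a relative of the parabolic bound on classical current fluctuations \cite{Pietzonka2016,Gingrich2016}. For a general flat band the densities do not commute, and no such classical reduction is available.

The theorem has four limits. First, it concerns the projected model and needs an isolated band, so it does not cover the unstaggered lattice $\eta=0$ used in the numerics of Ref.~\cite{He2021}. Second, it bounds averages of $D$, and we have not proved $D(h)>D_0$ pointwise. Third, we have not decided whether the logarithm in two dimensions is really present. Fourth, for complex $U$ it describes the branch that continues the ground state, whose weight is $U$ times the one above. We do not claim that this branch keeps the lowest real part.

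In conclusion, we have replaced the mean-field relation between superfluid weight and non-Hermitian geometry by many-body inequalities that hold in the thermodynamic limit. The minimal quantum metric gives the exact weight for weak nonreciprocity and a strict lower bound on the mean weight at any allowed nonreciprocity. The same metric sets the compressibility that nonreciprocity generates.

\appendix

\section{Quantum metric and the projected densities}\label{appa}

In both appendices $h$ is small and the positions are chosen so that $\mathcal M=g$. The constants $C,c>0$ depend only on $P$, and $o(1)$ refers to $L\to\infty$ at fixed $\bh$. Distances are measured on the torus.

The map $P_\bh P(PP_\bh P)^{-1/2}$ takes the range of $P$ onto that of $P_\bh$, with inverse $(PP_\bh P)^{-1/2}PP_\bh$. After this similarity transformation, $a_x=|v_x\rangle\langle w_x|$ acts on the range of $P$, with
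\begin{equation}
v_x(\bh)=(PP_\bh P)^{-1/2}PP_\bh|x\rangle,\quad w_x(\bh)=v_x(-\bh).
\end{equation}
From now on $E_{xy}=P|x\rangle\langle y|P$ denotes the operator at $\bh=0$, and $n_x=\hat E_{xx}$. The Bloch matrices above are holomorphic in a fixed strip, so
\begin{equation}
\begin{gathered}
a_x-E_{xx}=\sum_{yz}c^x_{yz}E_{yz},\\
|c^x_{yz}|\le Ch\,e^{-c(|y-x|+|z-x|)}.
\end{gathered}\label{eq_local}
\end{equation}

Let $Y=\bh\cdot\partial_\bk P$. Differentiating $P^2=P$ gives $PYP=0$ and $P[(\bh\cdot\partial_\bk)^2P]P=-2PY^2P$. Up to $O(h^3)$,
\begin{equation}
\begin{aligned}
PP_{\pm\bh}P&=P+PY^2P,\\
PP_\bh P_{-\bh}P&=P+3PY^2P .
\end{aligned}
\end{equation}
Since $\operatorname{tr}PY^2=\frac12\operatorname{tr}Y^2$, it follows that
\begin{equation*}
\sum_{x\in\text{cell}}\|v_x\|^2=n_f+2\bh\cdot g\cdot\bh+O(h^3)+o(1).
\end{equation*}
Write $\|v_x\|^2=\epsilon+s_1+s_2+\cdots$, with $s_j$ of degree $j$ in $\bh$. The product $\|v_x\|^2\|w_x\|^2$ is even in $\bh$ and equals $\epsilon^2+2\epsilon s_2-s_1^2+O(h^4)$. Hence
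\begin{equation}
\begin{split}
\Theta&\equiv\sum_{x\in\text{cell}}\big(\|v_x\|^2\|w_x\|^2-\epsilon^2\big)\\&\le4\epsilon\,\bh\cdot g\cdot\bh+Ch^4+o(1).
\end{split}\label{eq_Theta}
\end{equation}
Also $\Theta\ge-o(1)$, because $\langle w_x|v_x\rangle=\epsilon+o(1)$.

\section{Derivation of the upper bound}\label{appb}

Here $\nu=N/N_s$. By (iii), finitely many translation classes of bonds connect the lattice, and $|P_{xy}|\ge c$ on them for large $L$. Any sites $x,y$ are joined by a path of at most $C(1+|x-y|)$ such bonds. We choose these paths covariantly under translations.

\subsection{Reduction to a Hermitian problem}

Since $r$ is an eigenvalue of $T$, it is at most the top eigenvalue of $(T+T^*)/2$, where $T^*$ is the Hilbert--Schmidt adjoint. That map is completely positive, so its top eigenvalue has a positive semidefinite eigenvector $f$. Averaging over translations makes $f$ translation invariant. Normalize $\Tr f^2=1$, and define
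\begin{equation}
\begin{gathered}
\langle B\rangle=\Tr f^2B,\qquad|B|_f=\|[B,f]\|_2,\\
\cE=\max_x|n_x|_f^2 .
\end{gathered}
\end{equation}
The identity $\langle[B,B']\rangle=\Tr[f,B](B'f+fB')$ and the Jacobi identity give
\begin{align}
|\langle[B,B']\rangle|&\le|B|_f\big(\|B'f\|_2+\|B'^\dagger f\|_2\big),\label{eq_comm}\\
|[B,B']|_f&\le2\|B\|\,|B'|_f+2\|B'\|\,|B|_f .\label{eq_jac}
\end{align}

Put $\iota_x=(a_x-a_x^\dagger)/2i$. Expanding $|\hat a_x|_f^2$ gives
\begin{equation}
\Tr f\hat a_xf\hat a_x^\dagger=\operatorname{Re}\langle\hat a_x^2\rangle+2\langle\hat\iota_x^{\,2}\rangle-\tfrac12|\hat a_x|_f^2 .
\end{equation}
Because $\hat a_x^2=p_{xx}\hat a_x$ and $\sum_x\hat a_x=N$,
\begin{equation}
r-\epsilon N\le2\sum_x\langle\hat\iota_x^{\,2}\rangle-\frac12\sum_x|\hat a_x|_f^2+o(V).\label{eq_red}
\end{equation}

\subsection{Local correlations}

For a number $\nu_2$, define a linear functional on Fock-space operators of at most two-body type by $\omega(1)=1$, $\omega(\hat a)=\nu\Tr a$ and
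\begin{equation}
\omega(\hat a\hat b)=(\nu-\nu_2)\Tr ab+\nu_2\Tr a\Tr b .
\end{equation}
It corresponds to one- and two-body density matrices equal to the scalars $\nu$ and $\nu_2$. It therefore vanishes on commutators with one-body operators.

\begin{lemma}\label{lem_loc}
There is $\nu_2\in[0,1]$ such that
\begin{equation}
|\hat E_{xy}|_f\le C\ell^2\sqrt\cE,\qquad|\langle B\rangle-\omega(B)|\le C\ell^2\sqrt\cE
\end{equation}
for $B=\hat E_{xy}$ and $B=\hat E_{xy}\hat E_{zw}$. Here $\ell$ is one plus the diameter of the set of sites involved.
\end{lemma}

\emph{Proof.} On a bond, Eqs.~(\ref{eq_c1}), (\ref{eq_c2}) and (\ref{eq_jac}) give $|\hat E_{xy}|_f\le C\sqrt\cE$. Since $\|\hat E_{xy}\|\le\epsilon$, Eq.~(\ref{eq_c3}) gives
\begin{equation*}
|\hat E_{xz}|_f\le2|\hat E_{xy}|_f+2|\hat E_{yz}|_f+\sqrt\cE .
\end{equation*}
Doubling the length of a path thus multiplies the bound by four and adds $\sqrt\cE$. This proves the first claim.

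The expectation of Eq.~(\ref{eq_c3}), with Eq.~(\ref{eq_comm}), gives $\epsilon\langle\hat E_{xz}\rangle=P_{zx}\langle n_y\rangle+O(\ell^2\sqrt\cE)$. Setting $z=x$ shows that all $\langle n_y\rangle$ agree within $O(\sqrt\cE)$. They sum to $N$, so they equal $\epsilon\nu+O(\sqrt\cE)$. This proves the one-body case.

Let $\varrho$ be the two-body density matrix, $\langle\Xi|\varrho|\Xi'\rangle=\langle c^\dagger(\Xi')c(\Xi)\rangle$, and let $b^{(2)}=b\otimes1+1\otimes b$. For two-particle Slater determinants $\Xi,\Xi'$,
\begin{equation}
\begin{split}
|\langle\Xi|[\varrho,b^{(2)}]|\Xi'\rangle|&=|\langle[\hat b,c^\dagger(\Xi')c(\Xi)]\rangle|\\&\le2|\hat b|_f\|\Xi\|\,\|\Xi'\| .
\end{split}\label{eq_rho}
\end{equation}
Write $\psi_x=P|x\rangle$. Fix two sites $z,z'$ at bounded distance with $|P_{zz'}|\le\epsilon/2$, and put $\Phi=\psi_z\wedge\psi_{z'}$. Define $\nu_2=\langle\Phi|\varrho|\Phi\rangle/\|\Phi\|^2\in[0,1]$. This number is unchanged if $\Phi$ is translated, so we may place $z$ near the sites of interest.

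For $\Xi'=\psi_y\wedge\psi_{y'}$,
\begin{equation}
|\Xi'\rangle\langle\Phi|=E_{yz}^{(2)}E_{y'z'}^{(2)}-P_{zy'}E_{yz'}^{(2)} .
\end{equation}
Each $b^{(2)}$ maps a Slater determinant to a sum of at most two. The Leibniz rule and Eq.~(\ref{eq_rho}) then bound the matrix element of $[\varrho,|\Xi'\rangle\langle\Phi|]$ between $\Xi=\psi_x\wedge\psi_{x'}$ and $\Phi$ by $C\ell^2\sqrt\cE$. That element equals $\|\Phi\|^2(\langle\Xi|\varrho|\Xi'\rangle-\nu_2\langle\Xi|\Xi'\rangle)$. Normal ordering $\hat E_{xy}\hat E_{zw}$ completes the proof. \qed

Equation~(\ref{eq_local}) and Lemma~\ref{lem_loc} give $|\hat a_x-n_x|_f\le Ch\sqrt\cE$. For small $h$, the $V$ sites that attain $\cE$ thus have $|\hat a_x|_f\ge\sqrt\cE/2$. They also give $\langle\hat\iota_x^{\,2}\rangle=\omega(\hat\iota_x^{\,2})+O(h^2\sqrt\cE)$. Moreover $\Tr\iota_x=o(1)$ and $2\Tr\iota_x^2=\|v_x\|^2\|w_x\|^2-\epsilon^2+o(1)$. Equation~(\ref{eq_red}) becomes
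\begin{equation}
\frac{r-\epsilon N}V\le(\nu-\nu_2)\Theta+Ch^2\sqrt\cE-\frac\cE8+o(1).\label{eq_red2}
\end{equation}

\subsection{Density fluctuations}

We need a lower bound on $\nu_2$. The argument uses the closure of double commutators on few-body operators \cite{HA2022,HKH2026}. The resolvent plays the role of the flows used for exclusion processes in Ref.~\cite{Jara2018}.

\begin{lemma}\label{lem_nu2}
For fixed $0<\kappa\le1$,
\begin{equation}
\nu_2\ge\nu^2-C\big[\kappa^2\gamma_d(\kappa)+\cE/\kappa^2+\sqrt\cE\big]-o(1).
\end{equation}
\end{lemma}

\emph{Proof.} Let $K_{xy}=|P_{xy}|^2$. By (ii) its rows sum to $\epsilon$, and $0\le K\le\epsilon$ as a matrix. Define the graph Laplacian $\Delta=\epsilon-K$, the resolvent $G=(\Delta+\kappa^2)^{-1}$, and
\begin{equation*}
G^z_{xy}=G_{xy}-G_{xz}-G_{zy}+G_{zz}.
\end{equation*}
Summing differences along paths gives, for any scalar or vector-valued function $\phi$,
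\begin{align}
\|\phi_x-\phi_z\|^2&\le C(1+|x-z|)(\phi,\Delta\phi),\label{eq_p1}\\
\sum_{xz}|P_{xz}|\,\|\phi_x-\phi_z\|^2&\le C(\phi,\Delta\phi).\label{eq_p2}
\end{align}
Equation~(\ref{eq_p1}) with $\phi=G(|x\rangle-|z\rangle)$ yields $G^z_{xx}\le C(1+|x-z|)$. Since $G>0$,
\begin{equation}
|G^z_{xy}|\le C(1+|x-z|+|y-z|),\label{eq_G}
\end{equation}
uniformly in $\kappa$. The paths from $x$ to its translates by primitive vectors give $\Delta(\bk)\ge c|\bk|^2$ in the first zone. Hence $\Tr G\le V(C\gamma_d(\kappa)+o(1))$.

Put $m_x=n_x-\epsilon\nu$ and $j_{zx}=[n_z,n_x]$, and define
\begin{equation*}
R=\sum_{xy}G_{xy}m_xm_y\ge0,\qquad\mathcal L(B)=\frac12\sum_z[n_z,[n_z,B]].
\end{equation*}
Direct calculation gives $\mathcal L(m_x)=\sum_y\Delta_{xy}m_y$. Also $\sum_xj_{zx}=0$. The Leibniz rule then gives
\begin{equation}
Q\equiv\mathcal L(R)+2\kappa^2R=2\sum_xm_x^2+\sum_{zxy}G^z_{xy}j_{zx}j_{zy}.
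\end{equation}
By Eqs.~(\ref{eq_c1}) and (\ref{eq_G}), the right side is a sum over sites of terms with exponentially decaying coefficients, uniformly in $\kappa$. Lemma~\ref{lem_loc} gives $|\langle Q\rangle-\omega(Q)|\le CV\sqrt\cE$.

Next, $\omega(\mathcal L(R))=0$ and $\omega(m_xm_y)=(\nu-\nu_2)K_{xy}+\epsilon^2(\nu_2-\nu^2)$. The rows of $G$ sum to $\kappa^{-2}$, so
\begin{equation*}
\omega(Q)=2\kappa^2(\nu-\nu_2)\Tr GK+2\epsilon^2n_oV(\nu_2-\nu^2).
\end{equation*}
Since $0\le\Tr GK\le\epsilon\Tr G$, we obtain
\begin{equation}
2\epsilon^2n_oV(\nu_2-\nu^2)\ge\langle Q\rangle-2\epsilon\kappa^2\Tr G-CV\sqrt\cE .\label{eq_nu2}
\end{equation}

It remains to bound $\langle Q\rangle$ from below. With $\phi_x=\sum_yG_{xy}m_y$, the anti-Hermitian operator $Y_z=[n_z,R]$ is
\begin{equation}
Y_z=2\sum_xj_{zx}(\phi_x-\phi_z)+\sum_{xy}G^z_{xy}[n_y,j_{zx}].
\end{equation}
Here we used $\sum_xj_{zx}=0$ and $\sum_y[n_y,j_{zx}]=0$. We have $\|j_{zx}\|\le C|P_{zx}|$ and $\|[n_y,j_{zx}]\|\le C|P_{zx}|(|P_{yx}|+|P_{yz}|)$, so the last sum has norm at most $C$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq_p2}), applied to the vectors $\phi_xf$, give
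\begin{equation}
\begin{split}
\sum_z\|Y_zf\|_2^2&\le CV+C\sum_{xy}(G\Delta G)_{xy}\langle m_xm_y\rangle\\&\le C(V+\langle R\rangle).
\end{split}
\end{equation}
The last step uses $G\Delta G\le G$ and the positivity of the matrix $\langle m_xm_y\rangle$. By Eq.~(\ref{eq_comm}),
\begin{equation*}
|\langle\mathcal L(R)\rangle|\le C\sqrt{V\cE}\,\big(\sqrt V+\sqrt{\langle R\rangle}\big).
\end{equation*}
Adding $2\kappa^2\langle R\rangle$ and minimizing over $\langle R\rangle$ gives $\langle Q\rangle\ge-CV(\sqrt\cE+\cE/\kappa^2)$. Insert this in Eq.~(\ref{eq_nu2}). \qed

\subsection{Completion of the proof}

Equations~(\ref{eq_Theta}) and (\ref{eq_red2}) and Lemma~\ref{lem_nu2} give, with a constant $C_1$,
\begin{equation}
\begin{split}
\frac{r-\epsilon N}V\le{}&4\epsilon\,\nu(1-\nu)\,\bh\cdot g\cdot\bh-\frac\cE8+o(1)\\&+C_1h^2\Big[h^2+\kappa^2\gamma_d(\kappa)+\frac{\cE}{\kappa^2}+\sqrt\cE\Big].
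\end{split}
\end{equation}
Choose $\kappa^2=16C_1h^2$, which is at most one for small $h$. Use $C_1h^2\sqrt\cE\le\cE/16+4C_1^2h^4$. All terms containing $\cE$ cancel, and
\begin{equation}
\limsup_{L\to\infty}\frac{r-\epsilon N}V\le\frac12D_0h^2+Ch^4\gamma_d(h).
\end{equation}
With Eq.~(\ref{eq_Dbar}), this is part (b) of Theorem~\ref{thm}. \qed

\end{document}
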